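# Frequency-independent conditioning, iteration counts and coercivity for acoustic scattering by convex obstacles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider Helmholtz scattering at wavenumber $k$ by a smooth convex obstacle with positive curvature. For boundary integral equations, the best proved bounds on the condition number, the GMRES iteration count and the Céa constant grow like $k^{1/3}$. We remove this growth in every dimension, for both sound-soft and sound-hard obstacles. In particular we obtain a coercive, pollution-free Galerkin method for sound-hard scattering. We use regularizers with a complexified wavenumber, as Boubendir and Turc did for Maxwell's equations.

## 1. The problem and the results

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded convex domain with $C^\infty$ boundary $\Gamma$ and outward normal $n$. Let $\gamma_-$ and $\gamma_+$ be the minimum and maximum of the principal curvatures, and assume $\gamma_->0$. Unmarked norms are $L^2(\Gamma)$ norms, and constants in $\lesssim$ are independent of $k$, which is always large.

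Let $\mathcal S_k,\mathcal D_k$ be the outgoing single- and double-layer potentials for $\Delta+k^2$. With $+$ denoting the exterior, their traces are
$$\mathcal S_k^\pm=S_k,\qquad \partial_n^\pm\mathcal S_k=K_k'\mp\tfrac12,\qquad \mathcal D_k^\pm=K_k\pm\tfrac12,\qquad \partial_n^\pm\mathcal D_k=H_k .$$

We ask two questions about the exterior Dirichlet (sound-soft) and Neumann (sound-hard) problems.

1. Is there an explicit integral equation whose condition number and GMRES iteration count stay bounded as $k\to\infty$?
2. Is there one that is both bounded and coercive uniformly in $k$? Every Galerkin method for such an equation is quasi-optimal uniformly in $k$.

### Previous results

**Sound-soft.** The standard combined-field operator has a uniformly bounded inverse [6, 3], but for our obstacles its condition number has order $k^{1/3}$ (see [9, §2]). It is coercive on balls [7] and on sufficiently regular strictly convex domains [18], with Céa constant $O(k^{1/3})$. The star-combined operator is coercive on star-shaped domains [17], with a continuity bound that also grows. The best GMRES bound is $O(k^{1/3})$ iterations, due to Galkowski, Müller and Spence [10].

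**Sound-hard.** Galkowski, Marchand and Spence [9] proved the condition number bound $O(k^{1/3})$ for the equation regularized by $S_{ik}$. Coercivity of that equation was proved for balls [4], with Céa constant $O(k^{1/3})$. Galkowski, Rachh and Spence [11] showed that its fixed-degree Galerkin discretization suffers from *pollution*, even for nontrapping obstacles. This means that no fixed number of points per wavelength gives uniform quasi-optimality. The sound-soft equation does not have this defect [12].

**Complexified regularizers.** Antoine and Darbas [2] proposed square-root regularizers with wavenumber $k+ick^{1/3}$. For Maxwell's equations, Boubendir and Turc [5] studied these and layer operators at a complex wavenumber. Their key idea is that complexification keeps the principal symbol and adds a sign, and the sign gives invertibility. As far as I know, frequency-independent behaviour of such equations has been supported only by computation and by modal analysis on circles and spheres.

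### What is new

Fix any $c>0$ and put $\kappa=k+ick^{1/3}$. Square roots are principal. Define
$$A_D=\tfrac12+K_k'-RS_k,\qquad A_N=\tfrac12-K_k+NH_k,$$
with one of the following choices:

- **Calderón:** $R=2H_\kappa$ and $N=-2S_\kappa$.
- **Square root:** $R=-(-\Delta_\Gamma-\kappa^2)^{1/2}$ and $N=R^{-1}$.

Let $u$ be the total field produced by an incident field $u^i$. Green's representation gives $A_D\partial_nu=\partial_nu^i-Ru^i$ in the sound-soft case, and $A_Nu=u^i-N\partial_nu^i$ in the sound-hard case.

**Theorem 1.** Let $A$ be any of these four operators. There are $k_0,C,\eta_0>0$ and $\vartheta\in(0,1)$, depending only on $\Gamma$ and $c$, such that the following hold for all $k\ge k_0$.

(a) $\|A\|+\|A^{-1}\|\le C$.

(b) Let $\Pi$ be the orthogonal projection onto a closed subspace $\mathcal V\subset L^2(\Gamma)$. Suppose $\|f-\Pi f\|\le h\|f\|_{H^1}$ for all $f\in H^1(\Gamma)$, and $hk\le\eta_0$. Then $A_{\mathcal V}=\Pi A|_{\mathcal V}$ has condition number at most $C$, and the Galerkin solution $\phi_{\mathcal V}=A_{\mathcal V}^{-1}\Pi A\phi$ satisfies
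$$\|\phi-\phi_{\mathcal V}\|\le C\|\phi-\Pi\phi\|.$$

(c) GMRES in the $L^2$ inner product, applied to $A$ or to such an $A_{\mathcal V}$, reduces the residual by a factor $C\vartheta^m$ or better in $m$ steps.

**Theorem 2.** Take the square-root regularizers. For $k\geq k_0(\Gamma,c)$ and all $\phi\in L^2(\Gamma)$,
$$\operatorname{Re}\langle e^{-i\pi/4}A_D\phi,\phi\rangle\gtrsim\|\phi\|^2\qquad\text{for every }c>0,$$
$$\operatorname{Re}\langle A_N\phi,\phi\rangle\gtrsim\|\phi\|^2\qquad\text{for }0<c\le1500\,\gamma_-^{2/3}.$$

By Céa's lemma and Elman's estimate, the conclusions of (b) and (c) then hold for **every** closed subspace, with no resolution condition. This includes numerical-asymptotic spaces such as those of [1]. The choice $c=0.4\gamma_+^{2/3}$ is admissible whenever $\gamma_+/\gamma_-\le2\cdot10^5$.

We also find the limiting constants. Put $w=\mathrm{Bi}+i\mathrm{Ai}$. For $z\in\mathbb R$ and $\nu>0$ define
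$$a_D=\pi w(z)\big(r\,\mathrm{Ai}(z)-\mathrm{Ai}'(z)\big),\qquad a_N=\pi w'(z)\big(\mathrm{Ai}(z)-\mathrm{Ai}'(z)/r\big).\tag{1}$$
Here $r=r(z-i\nu)$, where

- $r(t)=t^{1/2}$ for both square-root operators;
- $r(t)=-2\pi\mathrm{Ai}'(t)w'(t)$ for the Calderón operator $A_D$;
- $r(t)=1/(2\pi\mathrm{Ai}(t)w(t))$ for the Calderón operator $A_N$.

Let $\Sigma$ consist of the point $1$ and the values of the relevant function (1) for $z\in\mathbb R$ and $\nu=2c(2\gamma)^{-2/3}$, $\gamma\in[\gamma_-,\gamma_+]$.

**Theorem 3.** The set $\Sigma$ is compact and disjoint from $(-\infty,0]$. For every polynomial $p$,
$$\lim_{k\to\infty}\|p(A)\|=\max_\Sigma|p|,\qquad \lim_{k\to\infty}\|A^{-1}\|=\frac1{\operatorname{dist}(0,\Sigma)}.$$

The limiting condition number therefore depends on the obstacle only through $\gamma_\pm$. Our threshold $k_0$ is not explicit, and we do not analyse quadrature or the approximation of the operator products.

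### Results used

Besides standard facts about layer potentials, pseudodifferential operators and Airy functions [19], we use two published bounds for our class of obstacles:
$$\|K_k\|+\|K_k'\|\lesssim1,\qquad \|\mathcal D_k\|_{L^2(\Gamma)\to L^2(\Omega)}\lesssim1.\tag{2}$$
The first is due to Galkowski [8, Ch. 4]. It also follows from [9, Theorem 2.1(i)] by subtracting the operators for two coupling parameters. The second is due to Han and Tacy [13, Theorem 1.2].

Microlocal Airy descriptions of boundary operators near glancing are known from the work of Melrose and Taylor [15] and Galkowski [8]. We need a global operator-norm version that also covers the wavenumber $\kappa$, and we prove it directly. Complex scaling up to the boundary, used in §3, comes from [14, 16].

## 2. A commutative calculus

Set
$$\varepsilon=k^{-2/3},\quad X=\varepsilon^2(-\Delta_\Gamma-k^2),\quad \rho=(X-i)^{1/2},\quad Q=(1-k^{-2}\Delta_\Gamma)^{1/2}=(2+\varepsilon X)^{1/2}.$$
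We also write $\rho$ for the function $(x-i)^{1/2}$. Note that $|\rho|\ge1$ and $1\le Q\lesssim|\rho|\lesssim\varepsilon^{-1/2}Q$. If $E$ ranges over a bounded set of classical pseudodifferential operators of order $j\ge0$, then
$$\|Q^mEQ^{-m-j}\|\lesssim k^j\qquad(m\in\mathbb R).\tag{3}$$
We write $(f,g)=\int_\Gamma fg$ for the bilinear pairing and $T^t$ for the corresponding transpose.

Let $W$ be the shape operator of $\Gamma$, and define
$$B=(1-\Delta_\Gamma)^{-1/2}\big(2\gamma_--\operatorname{div}2W\nabla\big)(1-\Delta_\Gamma)^{-1/2}.$$
This is a real self-adjoint operator of order zero, independent of $k$. Its principal symbol is $2\langle W\xi,\xi\rangle/|\xi|^2$, and its spectrum lies in $\mathcal I=[2\gamma_-,2\gamma_+]$.

Let $\mathfrak A$ be the $C^*$-algebra of bounded families $(T_k)$ of operators on $L^2(\Gamma)$, modulo families with $\|T_k\|\to0$. The commutator $[\Delta_\Gamma,B]$ has order one, so (3) gives
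$$\|[(X+i)^{-1},B]\|\lesssim\varepsilon^2k\to0.$$
Thus $B$ and the Cayley transform of $X$ are commuting normal elements of $\mathfrak A$. Their joint functional calculus gives a unital $*$-homomorphism
$$\mathbb C+C_0(\mathbb R\times\mathcal I)\to\mathfrak A,\qquad g(x)\psi(b)\mapsto g(X)\psi(B).$$
We write $T\approx a$, and call $a$ the *symbol* of $T$, if $a$ is mapped to the class of $T$.

**Lemma 1.**

(i) If $T\approx a$, then $T^t\approx a$ and $\|T\|\to\sup|a|$. If also $\inf|a|>0$, then $T$ is invertible for large $k$ and $T^{-1}\approx1/a$.

(ii) Let $T$ be a bounded family and $\tau$ a bounded continuous function. Suppose $g(X)T\approx g\tau$ for all $g\in C_c(\mathbb R)$. If $E\approx e\in C_0(\mathbb R\times\mathcal I)$, then $ET\approx e\tau$.

*Proof.* The statement about inverses and the bound $\limsup\|T\|\le\sup|a|$ hold for any unital $*$-homomorphism. The operators $g(X)$ and $\psi(B)$ equal their transposes and commute in $\mathfrak A$. Sums of products $g\psi$ are dense in $C_0$, so $T^t\approx a$.

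For the lower bound on $\|T\|$, fix $(x,b)\in\mathbb R\times\mathcal I$. Since $\Gamma$ is connected, the principal symbol of $B$ equals $b$ at some unit covector. Choose a local solution of $|\nabla\Psi|=1$ whose differential passes through that covector. Put
$$f_k=\chi\exp\big(i(k^2+x\varepsilon^{-2})^{1/2}\Psi\big),$$
where $\chi$ is smooth, $\|\chi\|=1$, and $\chi$ is supported near the base point. For fixed $\chi$,
$$\|(X-x)f_k\|=O(\varepsilon^2k),\qquad Bf_k=2\langle W\nabla\Psi,\nabla\Psi\rangle f_k+o(1).$$
Shrinking the support slowly gives unit vectors with $(X-x)f_k\to0$ and $(B-b)f_k\to0$. By density of sums of products, $Tf_k-a(x,b)f_k\to0$. Hence $\liminf\|T\|\ge|a(x,b)|$.

For (ii), we have $Eg(X)T\approx eg\tau$. Let $g$ increase to $1$ and use $eg\to e$ uniformly. ∎

## 3. Estimates in the boundary layer

Use coordinates $x'+yn(x')$ with $x'\in\Gamma$. They are valid for $y\ge-\delta$, where $\delta=\min(1,1/(2\gamma_+))$. Put $J=\det(I+yW)$ and $G=(I+yW)^{-2}$. Then
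$$J^{1/2}\Delta J^{-1/2}=\partial_y^2+\operatorname{div}G\nabla-V,$$
where, with $l=\frac12\log J$,
$$V=l_{yy}+l_y^2+\operatorname{div}(G\nabla l)+G\nabla l\cdot\nabla l .$$
The coefficients extend holomorphically to the sector $0\le\arg y\le\pi/6$. Both $(I+yW)^{-1}$ and $y(I+yW)^{-1}$ are bounded there, so $V$ is bounded.

Define
$$B_y=-k^{-2}\operatorname{div}\big(y^{-1}(I-G)\nabla\big).$$
Its coefficient is smooth in $y$, equals $2W$ at $y=0$, and is positive definite for $-\delta\le y\le0$. The difference $B_0-B(1+\varepsilon X)$ is $k^{-2}$ times a fixed operator of order one. So (3) gives
$$\|(B_y-B)g(X)\|\to0\qquad\text{for }g\in C_c(\mathbb R),\ y=O(\varepsilon).\tag{4}$$

Let $\sigma\in\{k,\kappa\}$ be the wavenumber and put $\zeta_k=\varepsilon^2(\sigma^2-k^2)$. Then $\zeta_k$ is $0$ or $2ic-c^2\varepsilon$, and its limit $\zeta$ is $0$ or $2ic$. Substitute $y=\varepsilon\omega s$ with $s\ge0$, where
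$$\omega=e^{i\pi/6}\ \text{ in the exterior},\qquad \omega=-1\ \text{ in the interior}.$$
Acting on $v=J^{1/2}u$, the operator $-\varepsilon^2(\Delta+\sigma^2)$ becomes
$$\begin{aligned}P&=-\omega^{-2}\partial_s^2-\varepsilon^2\operatorname{div}G\nabla-\varepsilon^{-1}-\zeta_k+\varepsilon^2V\\&=-\omega^{-2}\partial_s^2+X-\zeta_k-\omega sB_y+\varepsilon^2V.\end{aligned}\tag{5}$$
With $\mu=\frac12\operatorname{tr}W$, the boundary derivatives are related by
$$\omega^{-1}v'(0)=\varepsilon\partial_nu+\varepsilon\mu u|_\Gamma .$$

Put $L=\delta/\varepsilon$ and let $\|\cdot\|_L$ be the norm of $L^2((0,L)\times\Gamma)$. Write $\langle s\rangle=1+s$. Fix $\chi\in C_c^\infty([0,1))$ with $0\le\chi\le1$ and $\chi=1$ on $[0,\frac12]$.

If $PU=0$ and $v\in C_c^\infty([0,L)\times\Gamma)$, integration by parts gives
$$\int_0^L(Pv,U)\,ds=\omega^{-2}\big[(v'(0),U(0))-(v(0),U'(0))\big].\tag{6}$$

Let $\Lambda_\sigma^\pm:u|_\Gamma\mapsto\varepsilon\partial_nu$ be the scaled Dirichlet-to-Neumann maps for the outgoing exterior problem ($+$) and the interior problem ($-$). They equal their transposes. We never use $\Lambda_k^-$, which has poles.

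**Lemma 2.** Let $\Lambda^\pm$ be $\Lambda_k^+$, $\Lambda_\kappa^+$ or $\Lambda_\kappa^-$. For $f\in C^\infty(\Gamma)$ and $v\in C_c^\infty([0,L)\times\Gamma)$,
$$\|(\Lambda^\pm\pm\rho)f\|\lesssim\|f\|^{1/2}\|\rho f\|^{1/2},\tag{7}$$
$$\|\omega^{-1}v'(0)-\Lambda^\pm v(0)\|\lesssim\varepsilon\|v(0)\|+\|\langle s\rangle Pv\|_L.\tag{8}$$

### Proof in the exterior

*Step 1: an energy estimate.* Suppose $v$ is smooth on $[0,\infty)\times\Gamma$ and decays exponentially with its derivatives. Suppose also that $v(0)=0$ and $Pv=0$ for $s\ge L$. We claim that
$$\|Qv\|_L\lesssim\|Q^{-1}Pv\|_L.\tag{9}$$

In an orthonormal principal frame at a point, $G$ is diagonal with entries $G_j=(1+\varepsilon\omega s\gamma_j)^{-2}$, where $\gamma_j$ are the principal curvatures. With $m(s)=\min(\varepsilon s,1)$, they satisfy
$$\operatorname{Re}G_j\ge\tfrac12|G_j|,\qquad-\operatorname{Im}G_j\gtrsim m|G_j|.$$
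Taking $s$-integrals over $(0,\infty)$, put
$$E(s)=\varepsilon^2\int_\Gamma\sum_j|G_j||\partial_jv|^2,\qquad M=\int\|v\|^2,\qquad F=\Big|\int\langle Pv,v\rangle\Big|+\Big|\int m\langle Pv,v\rangle\Big|.$$

Integrate by parts in $\int\langle Pv,v\rangle$ and take imaginary parts. Since $\operatorname{Im}\omega^{-2}<0$ and $\operatorname{Im}\zeta_k\ge0$,
$$\int(\|v'\|^2+mE)\lesssim F+\varepsilon^2M.$$
Next integrate by parts in $\int m\langle Pv,v\rangle$. Isolate the term containing $\varepsilon^{-1}+\zeta_k$ and use $|m'|\le\varepsilon$. This gives
$$\varepsilon^{-1}\int m\|v\|^2\lesssim F+\int(\|v'\|^2+mE)+\varepsilon^2M\lesssim F+\varepsilon^2M.$$
Now $\varepsilon^{-1}m\ge1$ for $s\ge1$, and Poincaré's inequality applies on $(0,1)$. Hence $M\lesssim F+\varepsilon^2M$, so $M\lesssim F$.

The real part of $\int\langle Pv,v\rangle$ gives $\varepsilon\int E\lesssim F+M$. For $s\le L$, the quantity $\varepsilon E$ is comparable to $k^{-2}\|\nabla v\|^2$. Therefore
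$$\|Qv\|_L^2\lesssim F\le2\|Q^{-1}Pv\|_L\|Qv\|_L,$$
which proves (9).

*Step 2: a rough extension.* For smooth $f$, let $v_f=\chi(s/L)e^{-s\omega\rho}f$. Since $-\pi/2<\arg\rho<0$, we have $\operatorname{Re}(\omega\rho)\ge|\rho|/2$. By (5),
$$Pv_f=(i-\zeta_k+\varepsilon^2V-\omega sB_y)v_f-\omega^{-2}[\partial_s^2,\chi(s/L)]e^{-s\omega\rho}f .$$
The last term is supported in $s\ge L/2\ge1$. By (3), $\|Q^{-1/2}B_yv_f\|\lesssim\|Q^{3/2}v_f\|$. The integrals
$$\int_0^\infty te^{-st}ds,\qquad\int_0^\infty s^2t^3e^{-st}ds,\qquad\int_1^\infty t^2e^{-st}ds$$
are bounded for $t\ge1$. The spectral theorem with $t=|\rho|$, together with $Q\lesssim|\rho|$, therefore gives
$$\|Q^{1/2}v_f\|_L+\|Q^{-1/2}Pv_f\|_L\lesssim\|f\|.\tag{10}$$

*Step 3: duality.* Let $u$ be a finite linear combination of outgoing fundamental solutions with poles $x_0\in\Omega$, and let $g=u|_\Gamma$.

Such $g$ are dense in $L^2(\Gamma)$. Indeed, if $\phi$ annihilates them, then $\mathcal S_\sigma\phi=0$ in $\Omega$. Exterior uniqueness gives $\mathcal S_\sigma\phi=0$ outside too, and the jump relation gives $\phi=0$.

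By convexity, $n\cdot(x'-x_0)>0$. So for $0\le\arg y\le\pi/6$ the squared distance
$$|x'-x_0|^2+2y\,n\cdot(x'-x_0)+y^2$$
is nonzero, with argument in $[0,\pi/3]$. Its square root is $y+O(1)$. The Hankel-function formula for the fundamental solution then shows that $u$ continues holomorphically in $y$ to this sector, smoothly up to $y=0$. It decays exponentially, with its derivatives, along $\arg y=\pi/6$.

By analytic continuation, $U=J^{1/2}u$ solves $PU=0$ on this ray. Applying (9) to $U-v_g$ and using (10) gives $\|Q^{1/2}U\|_L\lesssim\|g\|$. Insert $U$ in (6), and use the symmetry of $\Lambda^+$ and the density of the $g$'s. For every $v\in C_c^\infty([0,L)\times\Gamma)$ we obtain
$$\|\omega^{-1}v'(0)-(\Lambda^++\varepsilon\mu)v(0)\|\lesssim\|Q^{-1/2}Pv\|_L.$$
This implies (8). Taking $v=v_f$ gives $\|(\Lambda^++\rho)f\|\lesssim\|f\|$, which implies (7).

### Proof in the interior

Now $\sigma=\kappa$ and $\operatorname{Im}\zeta_k=2c$. For $0\le s\le L$ put
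$$X_s=X+sB_{-\varepsilon s}=\varepsilon^2(-\operatorname{div}G\nabla-k^2),\qquad\rho_s=(X_s-\zeta_k)^{1/2},\qquad Q_s=(2+\varepsilon X_s)^{1/2}.$$
The operator $X_s$ is self-adjoint, and $\rho_s$ is a smooth family of operators of order one. The norms $\|Q_sf\|$ and $\|Qf\|$ are uniformly equivalent, and $|\langle X_s'f,g\rangle|\lesssim\|Q_sf\|\|Q_sg\|$.

We first show that, for smooth $f$ and $g$,
$$|\langle\rho_s'f,g\rangle|\lesssim\|Qf\|\,\big(\operatorname{Re}\langle\rho_sg,g\rangle\big)^{1/2}.\tag{11}$$
Put $\Theta=e^{i\pi/4}\rho_s$. Its eigenvalues have modulus at least $\sqrt{2c}$ and argument in $(-\pi/4,\pi/4)$. Solving $\rho_s\rho_s'+\rho_s'\rho_s=X_s'$ in an eigenbasis of $X_s$ gives
$$\langle\rho_s'f,g\rangle=e^{i\pi/4}\int_0^\infty\langle X_s'e^{-t\Theta}f,\,e^{-t\Theta^*}g\rangle\,dt.$$
For an eigenvalue $x$ of $X_s$, the number $\varrho=(x-\zeta_k)^{1/2}$ satisfies $2+\varepsilon x\lesssim|\varrho|\operatorname{Re}\varrho$. Indeed, the right side is always at least $|\operatorname{Im}\varrho|\operatorname{Re}\varrho=c$, and it is at least $x/\sqrt2$ when $x\ge0$. Consequently
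$$\|Q_se^{-t\Theta^*}g\|\lesssim t^{-1/2}\big(\operatorname{Re}\langle\rho_sg,g\rangle\big)^{1/2},\qquad\|Q_se^{-t\Theta}f\|\le e^{-t\sqrt c}\|Q_sf\|.$$
Integrating in $t$ proves (11).

Let $u\in C^\infty(\overline\Omega)$ solve $(\Delta+\kappa^2)u=0$ outside the collar $s<L$. Put $f=u|_\Gamma$, $v=J^{1/2}u$ and $F=Pv$. The function $Z=v'+\rho_sv$ satisfies
$$Z'=\rho_sZ+\rho_s'v+\varepsilon^2Vv-F.$$
By (11) and Young's inequality,
$$-\frac d{ds}\|Z\|^2\le C\|Qv\|^2+\varepsilon\|Z\|^2+2\|F\|\|Z\|.$$
Multiply by $\chi(s/L)^2$, whose derivative is $O(\varepsilon)$, and integrate from $s$ to $L$. With $Z_*=\sup_s\chi(s/L)\|Z(s)\|$, we get
$$Z_*^2\lesssim\|Qv\|_L^2+\varepsilon\|Z\|_L^2+\|\langle s\rangle F\|_L^2.$$
We have $\|Z\|\lesssim\|v'\|+\varepsilon^{-1/2}\|Qv\|$. So the first two terms on the right are bounded by a multiple of
$$M^2=\varepsilon^{-1}\int_\Omega\big(|u|^2+k^{-2}|\nabla u|^2\big).$$

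Green's identity in $\Omega$ reads
$$\varepsilon\int_\Omega|\nabla u|^2-(\varepsilon^{-2}+\varepsilon^{-1}\zeta_k)\int_\Omega|u|^2=\langle\varepsilon\partial_nu,f\rangle+\int_0^L\langle F,v\rangle\,ds.$$
Its imaginary part controls the first term of $M^2$. Its real part, multiplied by $\varepsilon$, then controls the second. Thus
$$M^2\lesssim\|\varepsilon\partial_nu\|\|f\|+\|F\|_L^2 .$$
Finally, $\varepsilon\partial_nu=\rho_0f-Z(0)-\varepsilon\mu f$, and $\rho_0-\rho$ is uniformly bounded. Combining these estimates gives
$$Z_*^2\lesssim(Z_*+\|\rho f\|)\|f\|+\|\langle s\rangle F\|_L^2.$$
Since $\|f\|\le\|\rho f\|$, it follows that
$$\|\varepsilon\partial_nu-\rho f\|\lesssim\|f\|^{1/2}\|\rho f\|^{1/2}+\|\langle s\rangle F\|_L.$$
Taking $F=0$ gives (7). For (8), apply this bound to $J^{-1/2}v$ minus the exact solution with trace $v(0)$. ∎

## 4. Symbols of the Dirichlet-to-Neumann maps

Recall that
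$$w(z)=2e^{i\pi/6}\mathrm{Ai}(e^{2\pi i/3}z),\qquad\mathrm{Ai}\,w'-\mathrm{Ai}'w=1/\pi.\tag{12}$$
Let $\mathsf A=w$ in the exterior and $\mathsf A=\mathrm{Ai}$ in the interior. Put $z=b^{-2/3}(x-\zeta)$. The next lemma holds on both sides of $\Gamma$ and for both wavenumbers.

**Lemma 3.** Let $g\in C_c(\mathbb R)$, and fix families $T_0\approx g\mathsf A(z)$ and $T_1\approx-gb^{1/3}\mathsf A'(z)$. For every $\eta>0$ there are uniformly bounded operators $Y(s)$, smooth in $s$, with the following properties. They vanish for $s$ outside a compact set independent of $k$. Their ranges lie in the spectral subspace of $X$ for $\operatorname{supp}g$. For large $k$,
$$\|Y(0)-T_0\|+\|\omega^{-1}Y'(0)-T_1\|+\Big(\int\langle s\rangle^2\|PY(s)\|^2ds\Big)^{1/2}\le\eta.$$

*Proof.* The function $e(s;x,b)=\mathsf A(z-b^{1/3}\omega s)$ solves
$$-\omega^{-2}e''+(x-\zeta-\omega sb)e=0.$$
By (12), it is a multiple of $\mathrm{Ai}$ evaluated along a ray of direction $e^{-i\pi/6}$ or $1$. Hence $|e|+|e'|\lesssim\exp(-s)$, uniformly on $\operatorname{supp}g\times\mathcal I$.

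For small $\alpha>0$, use partitions of unity to write $g(x)$ as a finite sum $\sum_jg_j(x)\psi_j(b)$. We arrange that $\sum|g_j\psi_j|=|g|$ and $\operatorname{supp}g_j\subset\operatorname{supp}g$, and that the $j$th term is supported within distance $\alpha$ of a point $(x_j,b_j)\in\operatorname{supp}g\times\mathcal I$. Set
$$Y(s)=\chi(\alpha s)\sum_je(s;x_j,b_j)\,g_j(X)\psi_j(B).$$
The symbols of $Y(0)$ and $\omega^{-1}Y'(0)$ are within $O(\alpha)$ of those of $T_0$ and $T_1$.

By (4) and (5), for each fixed $s$ the family $PY(s)$ has symbol
$$\chi(\alpha s)\sum_j\big[x-x_j-\omega s(b-b_j)\big]e(s;x_j,b_j)g_j\psi_j+O(\alpha\exp(-s)).$$
This is $O(\alpha\langle s\rangle\exp(-s))$. The norms $\|PY(s)\|$ are bounded uniformly in $k$ and $s\le1/\alpha$. Lemma 1 and dominated convergence give the claim when $\alpha$ is small. ∎

For the three maps in Lemma 2, define
$$\lambda^\pm(x,b)=-b^{1/3}\mathsf A'(z)/\mathsf A(z).$$
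The denominator does not vanish, because the zeros of $\mathrm{Ai}$ are negative reals and those of $w$ lie on $\arg z=\pi/3$. We claim that
$$\pm\operatorname{Im}\lambda^\pm>0,\qquad\lambda^\pm/\rho\to\mp1\ \text{ as }|x|\to\infty,\text{ uniformly in }b.\tag{13}$$

When $\zeta=0$, the sign follows from (12). When $\zeta=2ic$, the function $e(t)=\mathsf A(z-b^{1/3}t)/\mathsf A(z)$ decays rapidly as $t\to\pm\infty$ on the relevant side. It satisfies $(\operatorname{Im}e'\bar e)'=-2c|e|^2$, and integrating this gives the sign.

The limits follow from the Airy asymptotics [19, §9.7]. The only delicate case is $\lambda^-$ as $x\to-\infty$. There $\operatorname{Im}(-z)^{3/2}\to+\infty$ because $c>0$, so one of the two oscillating exponentials dominates.

**Proposition 4.** For these three maps, both $\Lambda^\pm\rho^{-1}$ and $\rho^{-1}\Lambda^\pm$ have symbol $\lambda^\pm/\rho$.

*Proof.* By (7), $\Lambda^\pm\rho^{-1}$ is uniformly bounded. Take $g,\tilde g\in C_c(\mathbb R)$ with $\tilde g=1$ on $\operatorname{supp}g$. Apply (8) to $v=Y(s)f$ and let $\eta\to0$. This gives
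$$\Lambda^\pm\tilde g(X)T_0-T_1\to0.$$
Multiplying on the right by a family with symbol $\tilde g/\mathsf A(z)$ gives $\Lambda^\pm g(X)\approx g\lambda^\pm$.

Now take $0\le g\le1$ with $g=1$ on $[-M,M]$. By (7),
$$\|(\Lambda^\pm\rho^{-1}\pm1)(1-g(X))\|\lesssim M^{-1/4}.$$
Let $M\to\infty$ and use (13). This proves the first assertion, and transposition gives the second. ∎

## 5. The double-layer operator at real frequency

From now on write $\Lambda=\Lambda_k^+$ and $T=\frac12+K_k$. Also put $z=b^{-2/3}x$ and $\lambda=-b^{1/3}w'(z)/w(z)$. The jump relations and Green's representation give
$$\Lambda\,\varepsilon^{-1}S_k=K_k'-\tfrac12,\qquad\varepsilon^{-1}S_k\Lambda=T-1,\qquad\varepsilon H_k=\Lambda T.\tag{14}$$

Undamped rays cross the obstacle, so we do not seek a global symbol for $T$. A local statement is enough.

**Proposition 5.** For every $g\in C_c(\mathbb R)$ we have $g(X)T\approx g\tau$, where $\tau=-\pi\mathrm{Ai}'(z)w(z)$.

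The function $\tau$ is bounded, by the Airy asymptotics.

*Proof. Step 1: commutators.* For $-\delta\le y\le0$, (3) gives
$$\|Q^{-3}[X,B_y]\|\lesssim\varepsilon^{1/2},\qquad\|Q^{-4}[X,[X,B_y]]\|\lesssim\varepsilon.$$
For real $g_1\in C_c^\infty(\mathbb R)$, write $g_1(X)$ as a Fourier integral of $e^{itX}$ and use
$$[e^{itX},E]=i\int_0^te^{i(t-t')X}[X,E]e^{it'X}dt'.$$
Since $Q$ commutes with $X$, both bounds remain true with $X$ replaced by $g_1(X)$.

Take real $g_2,\tilde g\in C_c^\infty(\mathbb R)$ with $\tilde g=1$ on $\operatorname{supp}g_1$ and $g_2=1$ on $\operatorname{supp}\tilde g$. Suppressing the argument $X$, we have
$$[g_1,B_y]=\tilde g[g_1,B_y]+[\tilde g,B_y]g_1,\qquad(1-g_2)B_yg_1=(1-g_2)[\tilde g,[\tilde g,B_y]]g_1.$$
A compactly supported function of $X$ absorbs any power of $Q$. Taking adjoints where needed, we obtain
$$\|[g_1(X),B_y]\|\lesssim\varepsilon^{1/2},\qquad\|(1-g_2(X))B_yg_1(X)\|\lesssim\varepsilon.\tag{15}$$

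*Step 2: a bound on the glancing part of the field.* Let $\phi$ be smooth with $\|\phi\|=1$. Put $U=J^{1/2}\mathcal D_k\phi$ in the interior collar, so that $PU=0$ with $\omega=-1$ and $\zeta_k=0$. By (2) and (14),
$$\|U\|_L\lesssim\varepsilon^{-1/2},\qquad U(0)=(T-1)\phi,\qquad U'(0)=-\Lambda T\phi+O(\varepsilon).\tag{16}$$
We claim that for each real $g_2\in C_c^\infty(\mathbb R)$, the function $p=g_2(X)U$ satisfies
$$\int_0^{L/2}\|p\|^2ds\lesssim1.\tag{17}$$

This function solves
$$p''=X_sp+F,\qquad F=s[g_2(X),B_y]U+\varepsilon^2g_2(X)VU.$$
The first bounds in (15) and (16) give $\|F/\langle s\rangle\|_L\lesssim1$. The data $p(0)$ and $p'(0)$ are bounded, by (2) and Proposition 4.

Since $p$ lies in a fixed bounded spectral window of $X$,
$$\|X_sp\|\lesssim\langle s\rangle\|p\|,\qquad \langle B_yp,p\rangle\gtrsim\langle(1+\varepsilon X)p,p\rangle\gtrsim\|p\|^2.$$
So there are constants $c_1,s_0>0$ such that $\langle X_sp,p\rangle\ge c_1s\|p\|^2$ for $s_0\le s\le L$. Enlarge $s_0$ so that $s_0\geq1$ and $s_0^{-3}\le c_1/4$. Gronwall's inequality bounds $p$ on $[0,s_0+1]$.

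Let $\chi_1$ be a fixed smooth function that increases from $0$ to $1$ on $[s_0,s_0+1]$ and is constant on either side. Put $\theta=\chi_1(s)\chi(s/L)/s$. Integrate the inequality
$$\tfrac12(\|p\|^2)''\ge c_1s\|p\|^2-\|F\|\|p\|$$
against $\theta$ and apply Young's inequality. This gives
$$\frac{c_1}2\int s\theta\|p\|^2\le\frac12\int\theta''\|p\|^2+C\|F/\langle s\rangle\|_L^2.$$
The integral on the right has three parts.

- On $[s_0,s_0+1]$ it is already bounded.
- On $[s_0+1,L/2]$ we have $\theta''/2=s^{-3}\le c_1/4$, so it is absorbed on the left.
- On $[L/2,L]$ we have $\theta''=O(\varepsilon^3)$, so it is $O(\varepsilon^2)$ by (16).

This proves (17).

*Step 3: testing against the Airy solution.* Take $g_1,g_2$ as in Step 1, with $g_1=1$ on $\operatorname{supp}g$. Let $Y$ be given by Lemma 3, in the interior with $\zeta=0$. Since $Y=g_1(X)Y$, (5) and (15) give
$$\|(1-g_2(X))PY(s)\|\le C_\eta\varepsilon.$$
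Split $U=g_2(X)U+(1-g_2(X))U$ and use (16) and (17). For $\|f\|=1$,
$$\Big|\int(PYf,U)\,ds\Big|\le C\eta+C_\eta\varepsilon^{1/2},$$
where $C$ does not depend on $\eta$. By (6) and (16),
$$\limsup_{k\to\infty}\big\|Y'(0)^t(T-1)+Y(0)^tg_1(X)\Lambda T\big\|\le C\eta.$$
Let $\eta\to0$ and use Proposition 4. We find that $ET\approx gb^{1/3}\mathrm{Ai}'(z)$, where, by (12),
$$E\approx g\big(b^{1/3}\mathrm{Ai}'(z)+\lambda\,\mathrm{Ai}(z)\big)=-\frac{gb^{1/3}}{\pi w(z)}.$$
Multiplying on the left by a family with symbol $-\pi g_1b^{-1/3}w(z)$ completes the proof. ∎

## 6. Proofs of Theorems 1 and 3

### The regularizers

We claim that in each of the four cases
$$\varepsilon R\rho^{-1}\approx-\tilde r/\rho\quad\text{(sound-soft)},\qquad\varepsilon^{-1}N\rho\approx-\rho/\tilde r\quad\text{(sound-hard)},\tag{18}$$
where $\tilde r=b^{1/3}r\big(b^{-2/3}(x-2ic)\big)$. We also claim that $\operatorname{Im}\tilde r<0$, and that $\tilde r/\rho\to1$ as $|x|\to\infty$.

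For the square roots, all of this follows from $\varepsilon R=-(X-\zeta_k)^{1/2}$.

For the Calderón choices, let $\lambda^\pm$ be the functions associated with $\Lambda_\kappa^\pm$. The jump relations and Green's representation give
$$(\Lambda_\kappa^--\Lambda_\kappa^+)\varepsilon^{-1}S_\kappa=I,\qquad\varepsilon H_\kappa=\Lambda_\kappa^+\varepsilon^{-1}S_\kappa\Lambda_\kappa^-.$$
By (13), $(\lambda^--\lambda^+)/\rho$ never vanishes and tends to $2$. Proposition 4 and Lemma 1 therefore give
$$\rho\,\varepsilon^{-1}S_\kappa\approx\frac\rho{\lambda^--\lambda^+},\qquad\varepsilon H_\kappa\rho^{-1}\approx\frac{\lambda^+\lambda^-}{\rho(\lambda^--\lambda^+)}.$$
After transposing the first relation, we obtain (18) with
$$\tilde r=\frac2{1/\lambda^--1/\lambda^+}\quad\text{(sound-soft)},\qquad\tilde r=\frac{\lambda^--\lambda^+}2\quad\text{(sound-hard)}.$$
These are the harmonic and arithmetic means of $\lambda^-$ and $-\lambda^+$. By (13), they lie in the open lower half-plane and are asymptotic to $\rho$. By (12), they equal the functions stated in §1.

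### The symbol of $A$

By (14),
$$A_D=I+\big[(\Lambda-\varepsilon R)\rho^{-1}\big]\big[\rho\,\varepsilon^{-1}S_k\big],$$
$$A_N=I+\big[(\varepsilon^{-1}N\rho)(\rho^{-1}\Lambda)-I\big]T.$$
The first brackets have symbols $(\lambda+\tilde r)/\rho$ and $-\lambda/\tilde r-1$. Both vanish as $|x|\to\infty$. Thus the regularizer cancels everything outside the glancing region.

By (13), the family $\Lambda\rho^{-1}$ has a uniformly bounded inverse. So (2) and (14) show that
$$\rho\,\varepsilon^{-1}S_k=(\Lambda\rho^{-1})^{-1}(K_k'-\tfrac12)$$
is uniformly bounded. Also $\varepsilon^{-1}S_k=(T-1)\rho^{-1}(\Lambda\rho^{-1})^{-1}$, so Proposition 5 gives
$$g(X)\rho\,\varepsilon^{-1}S_k\approx g\rho(\tau-1)/\lambda\qquad(g\in C_c(\mathbb R)).$$
Lemma 1(ii) now yields
$$A_D\approx1+\frac{(\lambda+\tilde r)(\tau-1)}\lambda,\qquad A_N\approx1-\Big(1+\frac\lambda{\tilde r}\Big)\tau.$$
Since $\tau-1=-\pi\mathrm{Ai}(z)w'(z)$, these are exactly the functions (1), with $\nu=2cb^{-2/3}$. They tend to $1$ at infinity, so $\Sigma$ is compact.

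### Proof of Theorem 3

Put $m=-\mathrm{Ai}'(z)/\mathrm{Ai}(z)\in\mathbb R\cup\{\infty\}$ and $\ell=-w'(z)/w(z)$. By (12),
$$a_D=\frac{m+r}{m-\ell},\qquad a_N=\frac{1/m+1/r}{1/m-1/\ell}.\tag{19}$$
Here $a_D=1$ if $m=\infty$, and $a_N=1$ if $m=0$.

We have $\operatorname{Im}r<0<\operatorname{Im}\ell$. So in each fraction the numerator and denominator lie in the same open half-plane, upper or lower. Their quotient cannot belong to $(-\infty,0]$. This is the positivity argument of [5], applied to the limiting symbol.

The two limits in Theorem 3 now follow from Lemma 1(i). ∎

### Proof of Theorem 1

Part (a) follows from Theorem 3.

The domain $\mathbb C\setminus(-\infty,0]$ is simply connected. By Runge's theorem, $1/t$ is a uniform limit of polynomials on $\Sigma$. Hence there is a polynomial $p$, independent of $k$, with $p(0)=1$ and $\max_\Sigma|p|\le\frac14$. By Theorem 3, $\|p(A)\|\le\frac13$ for large $k$.

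Let $\alpha>0$. The symbol of $A-I$ vanishes at infinity. So there is $g\in C_c(\mathbb R)$, with $0\le g\le1$, such that $\|(1-g(X))(A-I)\|\le\alpha$ for large $k$. Also $\|g(X)f\|_{H^1}\le2k\|f\|$ for large $k$. Therefore $\widetilde A=I+\Pi(A-I)$ satisfies
$$\|A-\widetilde A\|\le\alpha+2hk\|A-I\|.$$
Choose $\alpha$ and $\eta_0$ small enough that $\|\widetilde A^{-1}\|\le2\|A^{-1}\|$ and $\|p(\widetilde A)\|\le\frac12$.

Since $\widetilde A-I$ has range in $\mathcal V$, both $\widetilde A$ and its inverse preserve $\mathcal V$. Moreover $\widetilde A|_{\mathcal V}=A_{\mathcal V}$, and
$$\widetilde A(\phi-\phi_{\mathcal V})=\phi-\Pi\phi .$$
This proves (b).

After $j\deg p$ steps, $p^j$ is an admissible residual polynomial for GMRES. The residual has therefore been reduced by a factor $2^{-j}$ or better. This proves (c). ∎

## 7. Proof of Theorem 2

It suffices to prove the pointwise inequalities
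$$\operatorname{Re}(e^{-i\pi/4}a_D)>0\quad(\nu>0),\qquad\operatorname{Re}a_N>0\quad(0<\nu\le1900),\tag{20}$$
for all real $z$, where $r=(z-i\nu)^{1/2}$.

Indeed, the hypothesis on $c$ gives $\nu\le1500\cdot2^{1/3}<1900$. Since $\Sigma$ is compact, (20) gives a positive lower bound $c_0$ for the relevant real part of the symbol. Taking a square root of the difference, we see that the real part of the operator equals $c_0+E^*E+o(1)$ for some bounded family $E$. This is coercivity.

### The case $z\ge0$

Here $\mathrm{Ai}$ and $-\mathrm{Ai}'$ are positive and decreasing, while $\mathrm{Bi}$ and $\mathrm{Bi}'$ are positive and increasing. Also $\arg w(0)=\pi/6=-\arg w'(0)$. Hence
$$\arg w\in(0,\tfrac\pi6],\qquad\arg w'\in[-\tfrac\pi6,0),\qquad\arg r\in[-\tfrac\pi4,0).$$
By (1), $\arg a_D\in(-\frac\pi4,\frac\pi6)$ and $\arg a_N\in(-\frac\pi6,\frac\pi4)$. This gives (20).

### Airy estimates for $z=-t<0$

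Write $\ell=-p+iq$. Then $p=(|w|^2)'/(2|w|^2)$ and $q=1/(\pi|w|^2)$. The Riccati equation $\ell'=\ell^2-z$ gives
$$q^2=t+p^2+p'.$$
We use the integral formula [19, §9.11]
$$|w(z)|^2=\pi^{-3/2}\int_0^\infty u^{-1/2}e^{zu-u^3/12}\,du.$$
Dropping the factor $e^{-u^3/12}$ gives $q>\sqrt t$.

Let $\mathbb E$ denote expectation for the probability density proportional to the integrand. Then $p=\frac12\mathbb Eu$ and $p'=\frac12\operatorname{Var}u$. So $p$ increases with $z$, while $q$ decreases. It follows that
$$0<p/q\le p(0)/q(0)=1/\sqrt3 .$$

Multiplying a density by a decreasing function lowers the expectation of any increasing function. Comparison with the Gamma density therefore gives $\mathbb Eu\le1/(2t)$ and $\mathbb Eu^2\le3/(4t^2)$. Hence $p\le1/(4t)$ and $q^2\le t+\frac12\mathbb Eu^2\le t+3/(8t^2)$. In particular,
$$p\le\tfrac14,\qquad\sqrt t<q<1.2\sqrt t\qquad(t\ge1).\tag{21}$$

Write $r=\alpha-i\beta$. Then $\beta>\alpha>0$ and $\beta^2-\alpha^2=t$. Thus $D=\beta-\alpha$ satisfies $0<D\le\sqrt t\le\alpha+\beta$.

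The largest zeros of $\mathrm{Ai}$ and $\mathrm{Ai}'$ lie below $-1$, so $0<m<\infty$ when $t\le1$. If $m=\infty$, then $a_D=1$ and $\operatorname{Re}a_N=(\alpha p+\beta q)/|r|^2>0$. We may therefore assume that $m$ is finite.

### The sound-soft inequality

By (19),
$$\sqrt2\,|m-\ell|^2\operatorname{Re}(e^{-i\pi/4}a_D)=m^2+(p+q-D)m+(\alpha+\beta)q-Dp.$$
The linear coefficient lies in $(0,p+q)$. The constant term is at least $\sqrt t(q-p)>0$. Since $m>0$ for $t\le1$, this settles that range.

For $t\ge1$, (21) gives
$$(p+q)^2<2.2\,t<3t\le4\sqrt t(q-p).$$
So the discriminant is negative and the quadratic is positive.

### The sound-hard inequality

By (19),
$$|m-\ell|^2\operatorname{Re}a_N=\frac{\alpha p+\beta q}{|r|^2}\,m^2+\Big(p+\frac{\alpha|\ell|^2}{|r|^2}\Big)m+|\ell|^2.$$
All coefficients are positive, which settles $t\le1$. The discriminant equals
$$\Big(p-\frac{\alpha|\ell|^2}{|r|^2}\Big)^2-D_0,\qquad D_0=\frac{4\beta q|\ell|^2}{|r|^2}.$$
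For $t\ge1$ we show that each of the two positive terms inside the parentheses has square less than $D_0$.

First, $\alpha^2\le|r|^2/2$, and $|\ell|^2\le2q^2\le2.4\,\beta q$ because $\beta\ge\sqrt t$. Hence
$$\big(\alpha|\ell|^2/|r|^2\big)^2\le0.3\,D_0 .$$

Second, $\beta\ge|r|/\sqrt2$, and $|r|=(t^2+\nu^2)^{1/4}\le44\sqrt t$ because $\nu\le1900$. Hence
$$D_0\ge\frac{2\sqrt2\,t^{3/2}}{|r|}\ge\frac{2\sqrt2}{44}>\frac1{16}\ge p^2.$$

The discriminant is therefore negative. This proves (20) and Theorem 2. ∎
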